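# Sharp Universality of Persistence for Random Polynomials with Regularly Varying Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p_n$ be the probability that $\sum_{i\le n}\sqrt{R(i)}\,\xi_ix^i$ has no real zero, where $n$ is even, $R$ is regularly varying of order $\alpha$, and the $\xi_i$ are i.i.d. and centered. Ghosal and Mukherjee found the exponent of $p_n$ for $\alpha>-1$ and finite variance. Under a necessary non-degeneracy condition, we find it for every real $\alpha$ and the whole domain of attraction of the normal law. For $\alpha\ne-1$ and finite variance, we show that the law of the $\xi_i$ affects $p_n$ only through a convergent factor. For $\alpha\neq-1$ and mildly regular $R$, we show that $p_n$ is regularly varying. For power weights we obtain $p_n$ up to a factor $C+o(1)$ for every real $\alpha$. Logarithmic corrections appear when $\alpha\le-1$.

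## 1. Introduction

Let
$$Q_n(x)=\sum_{i=0}^nc_i\xi_ix^i,\qquad c_i=\sqrt{R(i)},$$
where $R:\mathbb Z_+\to(0,\infty)$ is regularly varying of order $\alpha\in\mathbb R$. The $\xi_i$ are independent copies of a centered, non-degenerate variable $\xi$ in the domain of attraction of the normal law. This means that $\ell(y)=\mathbb E[\xi^2;|\xi|\le y]$ is slowly varying, and it is the class of laws considered by Poonen and Stoll [PSt, §9.1]. For even $n$ we study
$$p_n=\mathbb P(Q_n\text{ has no real zero}).$$
We write $p_n^G$ for this probability when $\xi$ is standard Gaussian.

For $\alpha>-1$, let $Y^{(\alpha)}$ be the centered stationary Gaussian process with covariance $\operatorname{sech}((t-s)/2)^{\alpha+1}$, and set
$$b_\alpha=-\lim_{T\to\infty}T^{-1}\log\mathbb P(Y^{(\alpha)}>0\text{ on }[0,T]).$$
Put $b_\alpha=0$ for $\alpha\le-1$. It is known that $b_0=3/16$ [PS, FTZ].

The main theorem of Ghosal and Mukherjee [GM] states that $p_n=n^{-2b_\alpha-2b_0+o(1)}$ when $\alpha>-1$ and $\mathbb E\xi^2<\infty$. A non-degeneracy assumption has to be added to that statement. If $\xi=\pm1$, $R(1)=16$ and $R(i)=1$ otherwise, then $Q_n(\frac12)Q_n(-\frac12)<0$, so $p_n=0$. The right assumption is the following.

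**(N)** For infinitely many odd $m$, $\mathbb P(Q_m\text{ has no zero in }[-1,1])>0$.

It holds, for example, if $\xi$ is unbounded or $R$ is constant. One of our statements also uses a weak smoothness condition.

**(S)** For some $\varepsilon>0$, $|R(n-i)/R(n)-1|\le C(i/n)^\varepsilon$ whenever $1\le i\le n/2$.

This holds if $R(i+1)/R(i)=1+O(1/i)$, and also for the weights of Theorem 1.2.

**Theorem 1.1.** *Let $\alpha\in\mathbb R$. If (N) fails, then $p_n\le Ce^{-cn}$. If (N) holds, the following are true as $n\to\infty$ through even integers.*

*(a) $p_n=n^{-2b_\alpha-2b_0+o(1)}$.*

*(b) If $\alpha\neq-1$ and (S) holds, then $p_{n'}/p_n\to\lambda^{-2b_\alpha-2b_0}$ whenever $n'$ is even and $n'/n\to\lambda\in(0,\infty)$.*

*(c) If $\alpha\ne-1$ and $\mathbb E\xi^2<\infty$, then $p_n/p_n^G$ converges to a limit in $(0,\infty)$.*

**Theorem 1.2.** *Assume (N), $\mathbb E\xi^2<\infty$, and $R(i)=i^\alpha(1+O(i^{-\varepsilon}))$ for some $\varepsilon>0$. If $\alpha=-1$, assume also $\mathbb E|\xi|^{2+\varepsilon}<\infty$. Then there is $C\in(0,\infty)$ such that, along even $n$,*
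$$p_n\sim\begin{cases}C\,n^{-2b_\alpha-3/8},&\alpha>-1,\\ C\,n^{-3/8}(\log\log n)^{3/8}/\log n,&\alpha=-1,\\ C\,n^{-3/8}(\log n)^{3/8},&\alpha<-1.\end{cases}$$

**Remark 1.3.** Parts (a) and (c) assume nothing about the slowly varying part of $R$, and parts (a) and (b) allow infinite variance. We do not prove (b) or (c) for general weights of order $-1$, and we do not identify the constants.

Polynomial decay of $p_n$ was established by Dembo, Poonen, Shao and Zeitouni [DPSZ], for $R\equiv1$ and coefficients with all moments. Dembo and Mukherjee [DM] treated Gaussian coefficients for every $\alpha$, under a smoothness assumption on $R$. We use two of their results (Theorem 1.3(b) and Lemma 1.1 there). For $\alpha>-1$, $R(0)=1$ and $R(i)=i^\alpha$,
$$p_n^G=n^{-2b_\alpha-2b_0+o(1)},\qquad b_\alpha\le(\alpha+1)/2.\tag{1.1}$$
These papers, like [GM], determine exponents only.

The value of $b_0$ was found by Poplavskyi and Schehr [PS]. FitzGerald, Tribe and Zaboronski [FTZ] obtained it together with the constant prefactor for the Gaussian power series with $R\equiv1$, whose real zeros form a Pfaffian process. For $\alpha\le-1$, Theorem 1.2 makes precise two observations in [DM, §1.4]. They note that the scale $\log n/n$ matters when $\alpha<-1$. They also suggest that for $R(i)=1/i$ the interval $[0,1]$ is free of zeros with probability $(\log n)^{-1/2+o(1)}$.

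## 2. Proof Ideas

As in [GM], we cut $Q_n$ into $O(\log n)$ independent blocks whose lengths grow geometrically away from $0$ and $n$. Unlike [GM], we measure every error relative to the persistence probability itself.

**Step I: an a priori bound.** Raising one block by $\lambda$ times its natural size multiplies the probability of positivity by at most $C\lambda^p$, where $p<2$. Hence the conditioned law of a block has a controlled density. The proof combines a covering argument, related to the selection procedure of [GM], with a monotone tilt of the even coefficients.

**Step II: replacing blocks.** A block can then be replaced by a Gaussian block at a small relative cost. With finite variance, Lindeberg's method makes these costs summable.

**Step III: decoupling.** We exchange the tails of two independent copies, in the manner of Karlin and McGregor [KM]. This shows that the coefficients near the ends contribute a factor almost independent of the rest. Scale invariance then forces an exact power law. Similar passages from up-to-constants estimates to sharp asymptotics are known for non-intersecting Brownian paths [LV] and for percolation [DGLZ].

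**Step IV: $\alpha\le-1$.** The low coefficients dominate up to a radius $e^{u_n}$ with $nu_n\to\infty$, where the high coefficients take over abruptly. The probability factorizes there. At $\alpha=-1$ the first factor is computed with a Bessel process.

## 3. The range $\alpha>-1$

### 3.1 Fixation of notations

The positive constants $C,c,\gamma$ may change from line to line. Let $d_m$ be regularly varying of order $\frac12$ with $m\ell(d_m)\sim d_m^2$. If the variance is finite, we normalize it to $1$ and take $d_m=\sqrt m$.

Put $p_n^+=\mathbb P(Q_n>0\text{ on }\mathbb R)$. Let (N⁺) be (N) with "has no zero" replaced by "is positive". Since $p_n$ is the sum of the values of $p_n^+$ for $\xi$ and $-\xi$, Lemma 5.1(a) reduces both theorems to statements about $p_n^+$ under (N⁺). We assume (N⁺) in Sections 3 and 4.

Let $H=(\alpha+1)/2>0$. *Blocks* are consecutive intervals $I_k=(s_{k-1},s_k]\subset(0,n)$, $1\le k\le K$. They have midpoints $t_k$ and sizes $m_k=\min(t_k,n-t_k)$, and we require $m_k/10\le|I_k|\le m_k$. We use the cut points $2^j$ and $n-2^j$, with boundedly many adjustments where needed.

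Block $k$ is *left* if $t_k\le n/2$, and *right* otherwise. Put $r_k=e^{-1/m_k}$ for left blocks and $r_k=e^{1/m_k}$ for right blocks. Given amplitudes $\sigma_k>0$, define
$$v_k=\sigma_kt_k^{\alpha/2}m_k^{1/2},\qquad\phi_k(x)=v_k|x|^{t_k},\qquad\psi_k=\phi_{k-1}+\phi_{k+1}.$$
At the ends, set $\phi_0=v_1|x|^{s_0}$, $\phi_{K+1}=v_K|x|^{s_K}$, $\psi_0=\phi_1$ and $\psi_{K+1}=\phi_K$.

Let $\|y\|_k=\sup|y|/\psi_k$. The supremum is restricted to $|x|\ge r_1$ if $k=0$, and to $|x|\le r_K$ if $k=K+1$. We drop the index when it is clear. With independent Brownian motions $W^\pm$, put
$$G_k(x)=\int_{I_k}s^{\alpha/2}|x|^s\,dW^{\operatorname{sgn}x}(s).$$

**Definition 3.1.** A *chain* of degree $n$ is a sum $S=X_0+\dots+X_{K+1}$ of independent continuous random functions satisfying (A1)–(A4) below. We call $X_0$ and $X_{K+1}$ the *caps*. Each end is declared *closed* or *free*. The domain of $S$ is $\mathbb R$, with $\{|x|<r_1\}$ removed if the left end is free and $\{|x|>r_K\}$ removed if the right end is free. Inequalities for $S$ are meant on its domain, and $Z=\mathbb P(S>0)$.

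**(A1)** We have $m_k\ge m_*$ and $|\sigma_{k+1}/\sigma_k-1|\le\delta$. For $1\le k\le K$ there is a coupling in which, with probability at least $1-\delta$, $|X_k-\sigma_kG_k|\le\delta v_k\sup_{s\in I_k}|x|^s$ for all $x$.

**(A2)** $\mathbb E\|X_k\|^q\le C_q$ for all $q<2$ and $0\le k\le K+1$.

**(A3)** Each $X_k$ with $1\le k\le K$ can be lifted in two ways.

- (i) For $\Lambda\ge1$ there is $X_k^*$ with $\mathbb P(X_k^*\not\ge X_k+\Lambda\phi_k)\le\omega_\Lambda(m_k)$, where $\omega_\Lambda(m)\to0$ as $m\to\infty$. Its law has a density $\mathcal L$ with respect to that of $X_k$, and $\|\mathcal L\|_{L^q}\le C(\Lambda,q)$ for all $q<\infty$.
- (ii) For $\eta>0$ there is a copy $X_k^*$ of $X_k$ with $\mathbb P(X_k^*\not\ge X_k+\eta\phi_k)\le C(\eta+1/m_k)^\gamma$.

**(A4)** If the left end is closed, block $1$ is left, and with probability at least $c$ we have $X_0>\Gamma\phi_0$ on $|x|\le1$ and $X_0\ge-\phi_1$ everywhere. If the right end is closed, block $K$ is right, and with probability at least $c$ we have $X_{K+1}>\Gamma\phi_{K+1}$ on $|x|\geq1$ and $X_{K+1}\ge-\phi_K$ everywhere.

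The numbers $\delta$, $1/m_*$ and $1/\Gamma$ are small. They are fixed in Section 3.3, independently of the constants attached to closed caps. All estimates are uniform over chains with given constants. By Lemma 5.2, $Q_n$ is a chain with closed ends for large $n$, and its modifications below are chains too.

Let $\rho(j,k)$ be the exponential of the total variation of $\log v_i$ between $i=j$ and $i=k$. Then
$$ce^{c|j-k|}\le\rho(j,k)\le e^{C|j-k|},\qquad\phi_j(r_k)+\psi_j(r_k)\le C\phi_k(r_k)/\rho(j,k).\tag{3.1}$$
Say that $k$ is *outward of* $j$ if $k<j$ and $j$ is left, or $k>j$ and $j$ is right. In that case the last bound holds with any fixed power of $\rho$.

To see these bounds, note that $v_i$ grows geometrically along the left blocks. Apart from boundedly many steps, it decays geometrically along the right blocks. For left $k$ we have $\phi_j(r_k)/\phi_k(r_k)=(v_j/v_k)e^{1-t_j/t_k}$, and right $k$ is symmetric.

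Put $U_k=\sum_j\|X_j\|\,\psi_j(r_k)/\phi_k(r_k)$. Then $\|X_k\|\le CU_k$. Since ratios of monomials are monotone in $|x|$,
$$\sum_{j<k}|X_j|\le U_k\phi_k\ \text{ on }|x|\ge r_k,\qquad\sum_{j>k}|X_j|\le U_k\phi_k\ \text{ on }|x|\le r_k.\tag{3.2}$$
Finally let $F=X_1+\dots+X_K$, $D=\{r_1\le|x|\le r_K\}$ and $\Phi(g)=\mathbb P(F+g>0\text{ on }D)$. On $D$ we have $\phi_0\le C\phi_1$ and $\phi_{K+1}\le C\phi_K$.

### 3.2 Proof of Theorems 1.1 and 1.2 for $\alpha>-1$

We state five propositions and deduce the theorems from them. Their proofs follow in Sections 3.3–3.7.

**Proposition 3.2.** *There is $p\in(1,2)$ such that, for all continuous $g\ge0$, all $\lambda\ge0$ and all $k$,*
$$\Phi(g+\lambda\psi_k)\le C(1+\lambda)^p\Phi(g).\tag{3.3}$$
*Moreover $Z\asymp\Phi(0)>0$. If $X_j,X_k$ are frozen at arbitrary functions $y_j,y_k$, the probability that $S>0$ is at most*
$$C(1+\|y_j\|)^p(1+\|y_k\|)^pZ.\tag{3.4}$$

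In particular, two chains that differ in boundedly many terms and have comparable amplitudes have comparable values of $Z$.

Call $k\in\{0,\dots,K+1\}$ *interior* unless it is one of the two outermost indices at a closed end. Put $m_0=m_1$ and $m_{K+1}=m_K$.

**Proposition 3.3.** *(a) If an event $\mathcal N$ depends only on $X_k$ and on independent randomness, then $\mathbb P(\mathcal N\mid S>0)\le C\mathbb P(\mathcal N)^\gamma$. For $1\le k\le K$,*
$$\mathbb P(U_k>\lambda\mid S>0)\le C\lambda^{-\gamma},\qquad\mathbb P(S\not>\eta\phi_k\mid S>0)\le C(\eta+1/m_k)^\gamma.$$

*(b) For interior $k$, let $\Psi(y)=\mathbb P(S-X_k+y>0)/Z$. Then $\Psi(y)\le C(1+\|y\|)^p$, and for $\|h\|\le1$,*
$$|\Psi(y+h)-\Psi(y)|\le C(1+\|y\|)^p(\|h\|+1/m_k)^\gamma.$$

*(c) Let a chain $S'$ arise from $S$ in one of two ways. Either an interior $X_k$ is replaced by $X_k'$ with $\mathbb P(\|X_k-X_k'\|>\eta)\le\eta$, or $X_0,\dots,X_{k-1}$ are all multiplied by $1+\eta$ or all by $1-\eta$, where $2\le k\le K$. Then $|Z'/Z-1|\le C(\eta+1/m_k)^\gamma$.*

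*(d) If $S$ is a polynomial with independent centered Gaussian coefficients, the second operation has $|Z'/Z-1|\le C\eta$.*

To *flatten* a chain up to distance $b$ means to replace the weights $c_i$ by $c_n$, and $s^{\alpha/2}$ by $n^{\alpha/2}$, in all terms within distance $b$ of $n$.

**Proposition 3.4.** *For the chains used below, flattening multiplies $Z$ by $1+o(1)$ if $b$ is fixed and $n\to\infty$. Under (S), or for purely Brownian chains, it suffices that $b/n\to0$.*

**Proposition 3.5.** *Let $S,\tilde S$ be chains of degree $n$ that differ only within distance $a$ of the ends. Let $S',\tilde S'$ be such a pair of degree $n'$. Suppose that $S'$ agrees in law with $S$, and $\tilde S'$ with $\tilde S$, from each end up to a block of size at least $La$. At the right end this is meant after multiplication by a common factor $\mathrm{const}\cdot|x|^{n-n'}$. Then, uniformly,*
$$\log(Z/\tilde Z)-\log(Z'/\tilde Z')\to0\qquad\text{as }L\to\infty.$$
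*If the pairs differ at one end only, agreement is needed at that end only.*

**Proposition 3.6.** *Let $\mathbb E\xi^2=1$, $1<k<K$ and $X_k=\sum_{i\in I_k}c_i\xi_ix^i$. Replace these $\xi_i$ by independent $N(0,\ell(\sqrt{m_k}))$ variables. Then $|Z'/Z-1|\le C\epsilon(m_k)$, where*
$$\epsilon(m)=m^{-c}+m\,\mathbb E\min\big(|\xi/\sqrt m|^{5/2},|\xi/\sqrt m|^p\big).$$

Along a geometrically growing sequence of $m$, the quantities $m\min(|\xi/\sqrt m|^{5/2},|\xi/\sqrt m|^p)$ sum to at most $C\xi^2$, because $p<2<5/2$. By dominated convergence,
$$\sum_{k:\,m_k\ge a}\epsilon(m_k)\to0\quad\text{as }a\to\infty,\text{ uniformly in }n.\tag{3.5}$$

**Step 1: the Brownian model.** The *Brownian model with cutoff $a$* is the function $\int_0^ns^{\alpha/2}|x|^s\,dW^{\operatorname{sgn}x}(s)$ on $e^{-1/a}\le|x|\le e^{1/a}$. It is a chain with free ends and $m_1=m_K=a$. By scaling, its probability of positivity is a function $z(n/a)$. Put $f(t)=\log z(e^t)$.

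Apply Propositions 3.4 and 3.5 to the cutoffs $m_*$ and $m_*e^h$, in degrees $m_*e^{t+h}$ and $m_*e^{t'+h}$. This gives
$$\sup_{h\ge0}|f(t+h)-f(t)-f(t'+h)+f(t')|\to0\qquad(t,t'\to\infty).$$
So $f(t+h)-f(t)$ converges, uniformly in $h\ge0$, to an additive function of $h$. Since $f\le0$, this function is non-positive, and hence equals $-\theta h$ for some $\theta$. The uniformity says that $f(t)+\theta t$ is Cauchy. Therefore
$$z(t)\sim Ct^{-\theta}.\tag{3.6}$$

**Step 2: Theorem 1.1(a).** In $Q_n$, replace the blocks with $m_k\ge a$ one at a time by $\sigma_kG_k$. Then make their amplitudes equal, removing one ratio $\sigma_k/\sigma_{k-1}$ at a time. By Lemma 5.2 and Proposition 3.3(c), each of these $O(\log n)$ operations changes $\log Z$ by an amount that tends to $0$ as $a\to\infty$.

For fixed $a$, the result differs from a multiple of the Brownian model with cutoff $m_1$ in boundedly many terms. Hence $p_n^+=n^{-\theta+o(1)}$. This applies also to the Gaussian polynomial in (1.1), so $\theta=2b_\alpha+2b_0$.

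**Step 3: Theorem 1.1(b).** Let $n'/n\to\lambda$. Fix a large $L$ and put $a=n/L^2$. Flatten $Q_n$ and $Q_{n'}$ up to distance about $La$. By Proposition 3.4 this changes their probabilities by factors that tend to $1$ as $n\to\infty$ and then $L\to\infty$.

Boundedly many blocks lie at distance more than $4a$ from the ends. Replace them by $\sigma G_k$, flattened where appropriate, with $\sigma=c_nn^{-\alpha/2}d_n/\sqrt n$ in both chains. In degree $n'$, also multiply the remaining terms at the right end by $(c_n/c_{n'})(n'/n)^{\alpha/2}=1+o(1)$. By Proposition 3.3(c) these operations cost $1+o(1)$.

Now pair each chain with $\sigma$ times the flattened Brownian model with cutoff $a$. Proposition 3.5 shows that $p_{n'}^+/p_n^+$ is arbitrarily close to $z(n'/a)/z(n/a)$ when $L$ is large. We conclude by (3.6).

**Step 4: Theorem 1.1(c).** Fix a large $a$. Let $S_n$ be $Q_n$ with every block of size at least $a$ replaced as in Proposition 3.6. Let $\tilde S_n$ be $S_n$ with the remaining $\xi_i$ replaced by standard Gaussians. We have three comparisons.

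- By (3.5), $\log(p_n^+/Z_n)\to0$ as $a\to\infty$, uniformly in large $n$.
- For fixed $a$, Propositions 3.4 and 3.5 show that $\log(Z_n/\tilde Z_n)$ is Cauchy in $n$. Here we flatten only up to a fixed distance, so (S) is not needed.
- The factors $\ell(\sqrt{m_k})^{1/2}$ in $\tilde S_n$, extended by $1$ near the ends, have total variation $O(1-\ell(\sqrt a))$. So Proposition 3.3(d) gives $|\log(2\tilde Z_n/p_n^G)|\le C(1-\ell(\sqrt a))$.

Letting $a\to\infty$ shows that $\log(p_n^+/p_n^G)$ is Cauchy.

**Step 5: Theorem 1.2.** By Step 4 we may take $\xi$ Gaussian. Couple by $\xi_{2j}\pm\xi_{2j+1}=W^\pm(2j+2)-W^\pm(2j)$, with $\sigma_k=1$. Summation by parts and the assumption on $R$ give $\mathbb E\|X_k-G_k\|\le Cm_k^{-c}$. So replacing every block of size at least $a$ by $G_k$ changes $\log Z$ by $O(a^{-c})$.

For fixed $a$, Propositions 3.4 and 3.5 show that the new probability divided by $z(n/m_1)$ converges in $(0,\infty)$. By (3.6), $\log(n^\theta p_n^+)$ is Cauchy. ∎

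### 3.3 Proof of Proposition 3.2

We need two lemmas. The strict inequality $p_0<2$ in the first is the reason why (A2) is enough.

**Lemma 3.7.** *There is $p_0\in(1,2)$ with the following property. For $1\le a\le b\le K$ there is a sum $h$ of at most $C$ of the functions $\phi_1,\dots,\phi_K$, repetitions allowed, such that*
$$\mathbb P(X_a+\dots+X_b+h\ge0\text{ on }D)\ge c\,\rho(a,b)^{-p_0}.$$

*Proof.* Let $V(s)=\frac12+\int_1^su^{H-1/2}dW(u)$, a time-changed Brownian motion. For large $T$ we claim
$$\mathbb P\Big(\int_1^sV\ge0\text{ for all }s\le T,\ V(T)\ge2T^H\Big)\ge cT^{-H}\log T.\tag{3.7}$$
For $1\le i\le\log_2T-2$, consider the event that:

- $V>0$ on $[1,2^i]\cup[2^{i+1},T]$, and $V(T)\ge2T^H$;
- $V(2^i)$ and $V(2^{i+1})$ lie in $2^{iH}[1,2]$;
- $V$ has a zero in $[2^i,2^{i+1}]$, but $\int_{2^i}^sV\ge0$ throughout that interval.

These events are disjoint and are contained in the event in (3.7). By the reflection principle and scaling, the three time intervals contribute factors at least $c2^{-iH}$, $c$ and $c2^{iH}T^{-H}$. This proves (3.7).

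On the event in (3.7), integration by parts gives, for $0<y\le1$,
$$\frac y2+\int_1^Ty^s\,dV(s)=V(T)y^T+|\log y|\int_1^TV(s)y^s\,ds\ge2T^Hy^T.$$

Fix $T$ with $c\log T\ge2$. Take a group of consecutive left blocks with union $(s,s']$, where $T\le s'/s\le3T$. Let $\sigma$ be the amplitude of its first block, and $\sigma'$ that of the next block (with $\sigma_{K+1}=\sigma_K$). Use the last display for both $W^\pm$, rescale, and apply (A1) with $\delta$ small and (A2). With probability at least $2(s'/s)^{-2H}$, all norms $\|X_j\|$ in the group are at most $C$ and
$$\sum_{j\text{ in the group}}X_j\ge\sigma's'^H|x|^{s'}-\sigma s^H|x|^s\qquad\text{on }|x|\le1.$$
This probability is at least $(\sigma's'^H/\sigma s^H)^{-p_0}$, for some $p_0<2$ that depends only on $T$ and $H$.

Over consecutive groups, both the inequalities and the bounds on the probabilities telescope. On $|x|\ge1$ the sum of all these groups is at least $-C\psi_j$, where $j$ is the last block used, because the $v_i$ grow geometrically.

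The right blocks in $[(1-c)n,n]$ are treated in the same way after the change $x\mapsto1/x$, with $H=\frac12$. Here $c$ is chosen so small that $s^{\alpha/2}$ is nearly constant on that interval. Boundedly many blocks remain. For them we require $\|X_j\|\le C$ and add $C\psi_j$ to $h$. ∎

**Lemma 3.8.** *Let $f\ge0$ be an increasing functional with $\mathbb Ef(X_k)=1$ and $f(y)\le M(1+\|y\|_k)^p$, where $p<2$ and $M\geq1$. If $m_k$ is large in terms of $\Lambda$ and $M$, then for every $\vartheta>0$,*
$$\mathbb Ef(X_k-\Lambda\phi_k)\ge c(\Lambda,\vartheta)M^{-\vartheta}.$$

*Proof.* Put $f^-=f(X_k-\Lambda\phi_k)$ and fix $s\in(1,2/p)$. Then $\|f^-\|_{L^s}\le\|f(X_k)\|_{L^s}\le CM$. By Hölder's inequality, the event that the lift in (A3)(i) fails contributes at most $\frac12$ to $\mathbb Ef(X_k)$. Hence
$$\tfrac12\le\mathbb Ef(X_k^*-\Lambda\phi_k)=\mathbb E[\mathcal Lf^-]\le\|\mathcal L\|_{L^q}(\mathbb Ef^-)^{1-\beta}\|f^-\|_{L^s}^\beta,$$
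where $\beta\to0$ as $q\to\infty$. ∎

Now fix $p_0<p_1<p<2$. For $\tau>0$ define the finite number
$$A(\tau)=\sup_{g\ge0,\ 1\le k\le K}\frac{\Phi(g+\phi_k)+\tau}{\Phi(g)+\tau}.$$

**Step 1: covering.** We show that, for $1\le k\le K$,
$$\Phi(g+\lambda\psi_k)\le CA(\tau)^C(1+\lambda)^p(\Phi(g)+\tau).\tag{3.8}$$
Choose $\varepsilon>0$ with $p_1(1+\varepsilon)/(1-\varepsilon)\le p$. Let $\hat\rho(j,i)=\rho(j,i)^{1/\varepsilon}$ if $i$ is outward of $j$, and $\hat\rho(j,i)=\rho(j,i)$ otherwise. Put $N_j=\|X_j\|+\lambda\mathbf 1_{j=k}$ for $1\le j\le K$.

Say that $j$ *covers* $i$ if $N_j>\Lambda\hat\rho(j,i)^{1-\varepsilon}$, where $\Lambda$ is a large constant. The set covered by $j$ is empty or an interval containing $j$. Between the endpoints of that interval, $\rho$ is at most $(N_j/\Lambda)^{(1+\varepsilon)/(1-\varepsilon)}$. If $i$ is uncovered, then by (3.1) the bounds (3.2) hold at $i$ for the terms of $F+\lambda\psi_k$, with $C\Lambda$ in place of $U_i$.

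Let $a<k<b$ be the nearest uncovered indices, counting $0$ and $K+1$ as uncovered. A block outside $(a,b)$ cannot cover an index inside. So the following event $\mathcal I_{ab}$ occurs: the blocks in $(a,b)$ cover $(a,b)\setminus\{k\}$. Write $\rho_{ab}=\rho(a+1,b-1)$. On $\mathcal I_{ab}$,
$$\rho_{ab}^{p_1}\le C\prod_{a<j<b}\big(1+C(N_j/\Lambda)^p\big).$$
By Markov's inequality and independence,
$$\mathbb P(\mathcal I_{ab})\le C(1+\lambda)^p\rho_{ab}^{-p_1}(1+C\Lambda^{-p})^{b-a}.$$

If in addition $F+g+\lambda\psi_k>0$ on $D$, then the event
$$\mathcal O_{ab}=\Big\{\sum_{j\in[1,K]\setminus(a,b)}X_j+g+C\Lambda(\psi_a+\psi_b)>0\text{ on }D\Big\}$$
occurs. Indeed, for $|x|\le r_a$ or $|x|\ge r_b$, (3.2) bounds the terms that were removed. In between, it bounds the terms that remain, and $g\ge0$.

The event $\mathcal O_{ab}$ is independent of the blocks in $(a,b)$. Intersecting it with the event of Lemma 3.7 gives
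$$c\rho_{ab}^{-p_0}\,\mathbb P(\mathcal O_{ab})\le\Phi\big(g+h+C\Lambda(\psi_a+\psi_b)\big)\le A(\tau)^{C\Lambda}(\Phi(g)+\tau).$$
Now sum $\mathbb P(\mathcal I_{ab})\mathbb P(\mathcal O_{ab})$ over $a<k<b$. For large $\Lambda$ the series converges by (3.1), which proves (3.8).

**Step 2: $A(\tau)$ is bounded.** Suppose that $A(\tau)\le A_0$. Fix $g$ and $k$. If $\Phi(g+\phi_k)\le\tau$, the ratio in the definition of $A(\tau)$ is at most $2$. Otherwise let
$$f(y)=\mathbb P(F-X_k+y+g+\phi_k>0\text{ on }D)\big/\Phi(g+\phi_k).$$
The independent event $\|X_k\|\le C$ has probability at least $\frac12$. So the numerator is at most $2\Phi(g+(C+\|y\|)\psi_k)$. By (3.8), Lemma 3.8 applies with $M=CA_0^C$. Taking $\vartheta$ small, we get $A(\tau)\le C_1A_0^{1/2}$, with $C_1$ independent of $A_0$, provided $m_*$ is large in terms of $A_0$.

Fix $A_0\ge4$ with $C_1A_0^{1/2}\le A_0/2$. Then $A(\tau)\le A_0$ implies $A(\tau)\le A_0/2$. Since $A(1)\le2$ and $A(\tau/2)\le2A(\tau)$, induction gives $A(2^{-j})\le A_0$ for all $j$. Letting $\tau\to0$ in (3.8) proves (3.3). It follows that $\Phi(0)>0$.

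**Step 3: the caps.** On $D$, bound the caps and the frozen terms by multiples of the corresponding $\psi$. Reinsert the frozen blocks as in Step 2, apply (3.3), and integrate over the caps. This gives $Z\le C\Phi(0)$, and (3.4) with $\Phi(0)$ in place of $Z$.

For the lower bound, choose $C_0\ge1$ so that a free cap has norm at most $C_0$ with probability at least $\frac12$. For large $m_*$, two applications of Lemma 3.8 give $\Phi(-C_0\phi_1-C_0\phi_K)\ge c\Phi(0)$.

Let $\gamma<2-p$. By (3.3), $\mathbb E[\|X_j\|^\gamma;F>0\text{ on }D]\le C\Phi(0)$ for $1\le j\le K$. By (3.1) and the subadditivity of $u\mapsto u^\gamma$, the same bound holds for $U_1$ and $U_K$ computed without the caps. So with probability at least $c\Phi(0)/2$, we have $F>C_0(\phi_1+\phi_K)$ on $D$ and these two variables are at most $C$.

On this event, for a constant $\Gamma$, we have $|F|+C_0\phi_K\le\Gamma\phi_0$ on $|x|\le r_1$, and symmetrically on $|x|\ge r_K$. Now impose the event of (A4) on closed caps, and $\|\cdot\|\le C_0$ on free caps. This makes $S>0$, so $Z\ge c\Phi(0)$. ∎

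### 3.4 Proof of Proposition 3.3

(a) The first claim follows from (3.4), (A2) and Hölder's inequality. The second follows from $\mathbb E[\|X_j\|^\gamma\mid S>0]\le C$, as in Step 3 above. For the third, let $\mathcal N$ be the event that the lift in (A3)(ii) fails. Then $\mathbb P(S>\eta\phi_k)\ge\mathbb P(\{S>0\}\setminus\mathcal N)$, and the first claim applies.

(b) The growth bound follows from (3.4). On the domain of $S$, $\psi_k$ is at most $C\sum\phi_j$, with the sum over $j=k\pm1$ in $[1,K]$. Since $\Psi$ is increasing, it suffices to bound $\Psi(y+\eta\phi_j)-\Psi(y)$ for such $j$. Lift $X_j$ as in (a), and use (3.4) with both $X_j$ and $X_k$ frozen.

(c) The first case follows from (b), (A2) and Hölder's inequality. In the second case, compare $S'$ with $S$ on $|x|\ge r_k$, and with $(1\pm\eta)S$ on $|x|\le r_k$. By (3.2), $S'>0$ as soon as
$$S>C\eta U_k\phi_j\qquad\text{for }j=k-1,k.\tag{3.9}$$
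Apply (a) with $\lambda=\eta^{-1/2}$, and then exchange the roles of $S$ and $S'$.

(d) For $j=k-1,k$, write $X_j=\zeta h+X_j^\perp$. Here the standard Gaussian $\zeta$ is the normalized sum of the standardized even coefficients of the block, and $X_j^\perp$ is independent of $\zeta$. Then $h\ge c\phi_j$ and $\|h\|_j\le C$.

Condition on everything except $\zeta$. Up to a null set, $\{S>0\}=\{\zeta>\zeta_0\}$ for some $\zeta_0$, and on this event $S\ge c(\zeta-\zeta_0)\phi_j$. Also $|U_k-u|\le C|\zeta|$, where $u$ is the value of $U_k$ at $\zeta=0$. For small $\eta$, the Gaussian density gives
$$\mathbb P\big(\zeta-\zeta_0\le C\eta(u+|\zeta|)\,\big|\,\zeta>\zeta_0\big)\le C\eta(1+u+\zeta_0^+)^2.$$
So, given $S>0$, (3.9) fails with probability at most $C\eta\,\mathbb E[(1+U_k+|\zeta|)^2\mid S>0]$. This is $O(\eta)$ by (3.4), because all moments of the $\|X_i\|$ are now bounded. ∎

### 3.5 Proof of Proposition 3.4

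Let $S'$ be the flattened chain, and first fix $b$. Take a block $k$ at a fixed distance greater than $b$ from $n$. For fixed $x_0$, $\sup_{|x|\le x_0}|S'-S|/\phi_k\to0$ in probability as $n\to\infty$. Only boundedly many terms are involved, so by Proposition 3.3(a) the same holds given $S>0$.

If the right end is free, take $x_0=r_K$. If it is closed, Proposition 3.3(a) shows that the following are tight given $S>0$:

- the distance from $n$ of the top non-zero coefficient;
- $c_n$ divided by that coefficient;
- each coefficient at a fixed distance from $n$, divided by $c_n$;
- each $U_j$.

So for large $x_0$, with conditional probability close to $1$, the top non-zero coefficient fixes the common sign of $S$ and $S'$ on $|x|\ge x_0$.

In both cases, $\limsup_n\mathbb P(S'\not>0\mid S>0)\le Cm_k^{-\gamma}$. Since $m_k$ is arbitrarily large, and $S$ and $S'$ can be exchanged, $Z'/Z\to1$.

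For general $b$, first flatten up to a large fixed distance $b'$. Under (S), or in the Brownian case, each further block changes by $O((m_k/n)^c)$ in expected norm. By Proposition 3.3(c), these blocks cost $O((b/n)^c+b'^{-c})$ in total. ∎

### 3.6 Proof of Proposition 3.5

By changing one end at a time, we may assume that the pairs differ at one end. We treat the left end; the right end is its mirror image.

The chains $S$ and $\tilde S'$ share a run of at least $c\log L$ left blocks, which we number consistently. Realize them independently, with terms $X_j$ and $X_j'$. Let $\mathcal E$ be the event that both are positive. Exchanging $X_j$ and $X_j'$ for all $j>k$, with $k$ in the run, produces independent copies of $S'$ and $\tilde S$. By symmetry, it suffices to show that $Z'\tilde Z\ge(1-o(1))\mathbb P(\mathcal E)$.

Place $J$ disjoint windows $(k-2M,k+2M)$ in the run. For the window with center $k$, put
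$$\chi=(\phi_{k-M}+\phi_{k+M})/M,\qquad D_k=\{r_{k-M}\le|x|\le r_{k+M}\}.$$
Form four functions by adding the terms $k-2M<j\le k$ of either chain to the terms $k<j<k+2M$ of either chain. Let $\mathcal H_k$ be the event that all four exceed $\chi$ on $D_k$. It depends only on its own window, and it is invariant under the exchange at any of the centers.

Let $\mathcal T_k\subset\mathcal E$ be the event that both chains exceed $2\chi$, and that $U_j,U_j'\le M$ for $j\in\{k,\,k+1,\,k\pm(2M-1)\}$. By Proposition 3.3(a), $\mathbb P(\mathcal T_k\mid\mathcal E)\to1$ as $M\to\infty$. On $\mathcal T_k$, (3.1) and (3.2) bound each of the following by $CM^2e^{-cM}\chi$:

- on $D_k$, the terms outside the window;
- on $|x|\le r_{k-M}$, the terms with $j>k$;
- on $|x|\ge r_{k+M}$, the terms with $j\le k$.

So for large $M$, on $\mathcal T_k\cap\mathcal H_k$, both chains are still positive after the exchange at $k$.

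Perform the exchange at the first center where $\mathcal H_k$ holds. That center is still the first one afterwards, so this map is injective and preserves probability. Therefore
$$Z'\tilde Z\ge\mathbb P(\mathcal E)-\mathbb P(\mathcal E_0)-\sum_k\mathbb P(\mathcal E\setminus\mathcal T_k),\qquad\mathcal E_0=\mathcal E\setminus\bigcup_k\mathcal H_k.\tag{3.10}$$

It remains to bound $\mathbb P(\mathcal E_0)$. Let $\mathcal E_k\subset\mathcal E$ be the event that $\mathcal H_k$ holds and no other $\mathcal H_{k'}$ does. These events are disjoint, so some $k$ has $\mathbb P(\mathcal E_k\mid\mathcal E)\le1/J$.

On $\mathcal T_k\cap\{U_k,U_k'\le\Lambda\}$, (3.2) shows that both exchanged chains exceed $2\chi-C\Lambda(\phi_k+\phi_{k+1})$. Lift $X_k,X_{k+1},X_k',X_{k+1}'$ by (A3)(i) with parameter $C\Lambda$. If the lifts succeed, then $\mathcal H_k$ holds, $\mathcal E$ is preserved, and the other windows are unchanged. So this part of $\mathcal E_0$ is carried into $\mathcal E_k$.

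By (3.4), the product of the four densities has second moment at most $C(\Lambda)$ given $\mathcal E$. Proposition 3.3(a) and the Cauchy–Schwarz inequality give
$$\mathbb P(\mathcal E_0\mid\mathcal E)\le C\Lambda^{-\gamma}+C(\Lambda)J^{-1/2}+o(1)\qquad(M\to\infty).$$
In (3.10), take $\Lambda$ large, then $J$, then $M$. ∎

### 3.7 Proof of Proposition 3.6

Write $m=m_k$ and $e_i=\sqrt m\,c_ix^i$, so that $\|e_i\|\le C$ and $X_k=m^{-1/2}\sum\xi_ie_i$. We may assume that $m$ is large. We must estimate the change in $\mathbb E\Psi(X_k)$.

Let $\Theta(y)=\Psi(y)/(1+\|y\|)^p$. By Proposition 3.3(b), replacing $\Theta$ by $\inf_{y'}(\Theta(y')+C\|y-y'\|^\gamma)$ changes it by $O(m^{-\gamma})$. So we may assume that Proposition 3.3(b) holds without the term $1/m_k$.

Write the law of $\xi$ as $\nu\mu_0+(1-\nu)\mu_1$, where $0<\nu<1$, both laws are centered, and $\mu_0$ is non-degenerate with compact support. Call $J\subset I_k\cap\mathbb Z$ *dense* if every subinterval of length $w\ge\sqrt m$ contains at least $\nu w/4$ points of $J$ of each parity.

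**Step 1: a Taylor formula.** Let $y$ be a random function with $\mathbb E\|y\|^2\le C$. Suppose that $y$ has an independent summand $\tau m^{-1/2}\sum_{j\in J}g_je_j$, with $J$ dense, $\tau\le1$ and the $g_j$ independent standard Gaussians. Put $f(z)=\mathbb E\Psi(y+ze_i)$. We claim that there are numbers $f_0,f_1,f_2=O(\tau^{-3})$ with
$$\big|f(z)-f_0-f_1z-f_2z^2\mathbf 1_{|z|\le1}\big|\le C\tau^{-3}\big(\min(|z|^{5/2},|z|^p)+m^{-5/2}\big).\tag{3.11}$$

Fix an integer $d\ge9/\gamma$. Let $1/m\le s\le1$ and $w=cs^{1/3}m$. Choose $d$ intervals in $I_k$ of length $w$, separated by gaps $w$ and lying within $Cw$ of $i$. In each, pick a point of $J$ with the parity of $i$.

Lagrange interpolation of $t\mapsto|x|^t$ at these points approximates $e_i$ by a combination of the corresponding $e_j$ with bounded coefficients. The error has norm $O((w/m)^d)$. This is because $t_{k\pm1}$ are at distance at least $cm$ from $I_k$, so that
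$$v_k\,\big(m\big|\log|x|\big|\big)^d\sup_{t\in I_k}|x|^t\le C\psi_k(x).$$
Averaging over $cw$ disjoint choices of points gives $h=\sum_{j\in J}h_je_j$ with
$$\|h-e_i\|\le Cs^{d/3},\qquad m\sum h_j^2\le Cs^{-1/3}.$$

For $|z|\le s$, the Hölder continuity of $\Psi$ gives $f(z)=\mathbb E\Psi(y+zh)+O(s^3)$. Adding $zh$ shifts the Gaussian vector $(g_j)$ by a vector of length at most $C|z|s^{-1/6}/\tau$. Differentiating the Gaussian density, and using $\Psi(y+zh)\in L^{2/p}$, we see that $\mathbb E\Psi(y+zh)$ has third derivative $O(\tau^{-3}s^{-1/2})$. So on $[-s,s]$, $f$ is within $C\tau^{-3}s^{5/2}$ of a quadratic polynomial $P_s$.

The coefficients of $z^l$ in $P_s$ and $P_{s/2}$ therefore differ by $O(\tau^{-3}s^{5/2-l})$. Summing over dyadic $s$ gives (3.11) for $|z|\le1$, with $f_l$ the coefficients of the last $P_s$. For $|z|>1$, (3.11) follows from the growth bound on $\Psi$.

**Step 2: three rounds of replacement.** Give each index the label $0$ or $1$ according to the component from which $\xi_i$ is drawn, and condition on the labels. The indices labeled $0$ form a dense set with probability $1-O(1/m)$. By Doob's inequality, all the sums below satisfy $\mathbb E\|\cdot\|^2\le C$ for every labeling. So the other labelings contribute $O(1/m)$.

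Add to $X_k$ the independent term $\tau m^{-1/2}\sum_{j\in I_k}g_je_j$ with $\tau=m^{-1/24}$. This costs $O(\tau^\gamma)$. Now replace the coefficients one at a time, using (3.11).

1. Replace those labeled $0$ by Gaussians of the same variance. The total cost is $O(\tau^{-3}m^{-1/4})=O(m^{-1/8})$.
2. Replace those labeled $1$ by Gaussians of variance $\int_{|u|\le\sqrt m}u^2\,d\mu_1(u)$. The Gaussians from the first round let us use (3.11) with a constant $\tau$. The total cost is $O(\epsilon(m))$.
3. Stop conditioning on the labels. The coefficients are now i.i.d. mixtures of two centered Gaussians, with total variance $\ell(\sqrt m)$. Replace them by $N(0,\ell(\sqrt m))$ variables, at cost $O(m^{-1/8})$.

Finally, remove the added term. ∎

## 4. The range $\alpha\le-1$

### 4.1 Fixation of notations

Write $Q_n=Q^{\rm lo}+Q^{\rm hi}$ with $Q^{\rm lo}=Q_{n/2}$, and put
$$q_n(t)=\mathbb P(Q^{\rm hi}>0\text{ on }|x|\ge e^{1/t}).$$
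Let $q_n^G(t)$ be its Gaussian version. Define
$$u_n=\frac{|\alpha+1|\log n}{2n},\ \ \pi_n=1\quad(\alpha<-1);\qquad u_n=\frac{\log\log n}{2n},\ \ \pi_n=\frac1{\log n}\quad(\alpha=-1).$$
Fix $\varepsilon\in(0,\frac15)$, and set
$$t^\pm=\frac1{(1\pm\varepsilon)u_n},\qquad\phi(x)=c_nd_{t^-}|x|^{n-t^-},\qquad\zeta_n=\sup_{|x|\ge e^{1/t^+}}\frac{|Q^{\rm lo}(x)|}{\phi(x)}.$$

Let $\mathcal A_n^+$ be the event that $Q^{\rm lo}(x)>-|x|^{n/4}/n$ for $|x|\le\exp(-(\log n)^2/n)$. With $\omega_n=\log\log n$, let $\mathcal A_n^-\subset\mathcal A_n^+$ be the event that:

- $Q^{\rm lo}(x)>\omega_nc_nd_n\max(|x|^{n/2},|x|^n)$ for $|x|\le e^{1/t^-}$;
- $Q^{\rm lo}(x)>0$ for $|x|\le e^{1/t^+}$;
- $\zeta_n\le1/\omega_n$.

The lift (A3)(ii) is constructed in Lemma 5.2 for every real $\alpha$. Apply it to a block with midpoint $N$. For $2N\le m\le\infty$, $E\subset[-1,1]$ and $0\le\tau\le c_N/N$, we get
$$\mathbb P(Q_m+\tau|x|^N>0\text{ on }E)-\mathbb P(Q_m-\tau|x|^N>0\text{ on }E)\le CN^{-\gamma}.\tag{4.1}$$

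### 4.2 Proof of Theorems 1.1 and 1.2 for $\alpha\le-1$

We again state the inputs first.

**Proposition 4.1.** *Let $t\to\infty$ with $t/n\to0$.*

*(a) $q_n(t)=t^{-2b_0+o(1)}$.*

*(b) If $t'/t\to\lambda$, $t'/n'\to0$, and either $n'=n$ or (S) holds, then $q_{n'}(t')/q_n(t)\to\lambda^{-2b_0}$.*

*(c) If $\mathbb E\xi^2<\infty$, then $q_n(t)/q_n^G(t)$ converges in $(0,\infty)$. If (S) holds as well, then $q_n(t)\sim Ct^{-2b_0}$.*

**Lemma 4.2.** *Let $\alpha<-1$, or let $\alpha=-1$ under the assumptions of Theorem 1.2. There is $\kappa\in(0,\infty)$, independent of $\varepsilon$, such that*
$$\mathbb P(\mathcal A_n^\pm)\sim\kappa\pi_n,\qquad\mathbb E[\zeta_n^p;\mathcal A_n^+]=o(\pi_n).$$

In the setting of Lemma 4.2 we now prove
$$p_n^+\sim\kappa\,\pi_n\,q_n(1/u_n).\tag{4.2}$$
Together with Proposition 4.1, this gives Theorem 1.1 for $\alpha<-1$ and Theorem 1.2 for $\alpha\le-1$. We use the fact, checked in Section 4.3, that $Q^{\rm hi}$ on $|x|\ge e^{1/t}$ is a chain with a free left end and $\phi_1=c_nd_t|x|^{n-t}$.

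*Lower bound.* Condition on the event defining $q_n(t^-)$, which is independent of $\mathcal A_n^-$. Apply Proposition 3.3(a), using (5.1) for the left cap and (3.2) for the other terms. With probability tending to $1$, we have $Q^{\rm hi}>\phi/\omega_n$ on $|x|\ge e^{1/t^-}$, and $|Q^{\rm hi}|\le\omega_nc_nd_n\max(|x|^{n/2},|x|^n)$ elsewhere. On $\mathcal A_n^-$ these bounds give $Q_n>0$. Hence $p_n^+\ge(\kappa-o(1))\pi_nq_n(t^-)$.

*Upper bound.* Outside an event of probability $O(n^{-9})$, all $|\xi_i|\le n^{10}$. Then $Q_n>0$ implies both $\mathcal A_n^+$ and $Q^{\rm hi}+\zeta_n\phi>0$ on $|x|\ge e^{1/t^+}$. By Proposition 3.3(b) with $k=0$, for each small $\eta>0$ the second event has probability at most
$$\big(1+C(\eta+1/t^+)^\gamma+C_\eta\zeta_n^p\big)\,q_n(t^+)$$
given $Q^{\rm lo}$. Hence $p_n^+\le(\kappa+o(1))\pi_nq_n(t^+)$. By Proposition 4.1(b), letting $\varepsilon\to0$ proves (4.2).

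It remains to prove Theorem 1.1(a) for $\alpha=-1$. Take $t=n/(\log n)^2$. If all $|\xi_i|\le n^{10}$, then $|Q^{\rm lo}|\le\phi_1$ on $|x|\ge e^{1/t}$. So $p_n^+\le Cq_n(t)+O(n^{-9})=n^{-2b_0+o(1)}$.

For the lower bound, let $\beta>0$ and $M\geq1$, and let $\tilde Q_n$ have weights $\tilde c_i=c_i(1+i/M)^\beta$. If $\mu$ is the Gamma law with shape $\beta$, then
$$Q_n(x)=\int\tilde Q_n(xe^{-s/M})\,\mu(ds).$$
So $\tilde Q_n>0$ implies $Q_n>0$.

The index $i_0$ in Lemma 5.1(b) can be chosen uniformly in $M$. Take an odd $m\ge i_0$ from (N⁺). For large $M$, $\tilde Q_m$ is also positive on $[-1,1]$ with positive probability. By that lemma, the new weights satisfy (N⁺). Section 3 and (1.1) now give $p_n^+\ge n^{-2\beta-2b_0+o(1)}$. Let $\beta\to0$. ∎

### 4.3 Proof of Proposition 4.1

Use Definition 3.1 with $\alpha=0$ and with right blocks only. Take $m_1=t$, $\sigma_k=c_nd_{m_k}/\sqrt{m_k}$, a closed right end and a free left end. The blocks and the right cap satisfy the axioms by the proof of Lemma 5.2.

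The left cap consists of the terms with $n/2<i\le s_0$. Split it into pieces at distance of order $2^jt$ from $n$. By (5.1), the norm of the $j$-th piece is $O(2^je^{-c2^j})$ in $L^q$ for $q<2$. This gives (A2). It also shows that the cap can be coupled within $o(1)$ with its Brownian or Gaussian counterpart. So by Proposition 3.3(c), replacing the left cap and the first block costs a factor $1+o(1)$.

The Brownian model with cutoff $a$ is now $\int_0^\infty|x|^{n-s}dW^{\operatorname{sgn}x}(s)$ on $e^{1/t}\le|x|\le e^{1/a}$. Comparing covariances, its probability of positivity is
$$z(t/a)=\mathbb P\big(Y^{(0)}>0\text{ on }[0,\log(t/a)]\big)^2.$$

Steps 1–5 of Section 3.2 use only Propositions 3.2–3.6. They apply with $t$ as the largest block size, and with Proposition 3.5 used at the right end only.

- Step 1 gives $z(t)\sim Ct^{-\theta}$, and $\theta=2b_0$ by the last display.
- Step 2 gives (a).
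- Step 3, with $a=t/L^2$, gives (b). If $n'=n$, the two right ends already agree and no flattening is needed.
- Step 4 gives the first part of (c).
- Under (S), Proposition 3.4 lets us flatten all the blocks, because $t/n\to0$. Step 5 then gives the second part of (c). ∎

### 4.4 Proof of Lemma 4.2: $\alpha<-1$ Case

Put $\beta=|\alpha+1|/2$, so that $c_md_m=m^{-\beta+o(1)}$. By (5.1), the series $Q_\infty$ converges almost surely, uniformly on $[-1,1]$. Let $\kappa=\mathbb P(Q_\infty>0\text{ on }[-1,1])$. By Lemma 5.1(b), and because the tail of the series is small, $\kappa>0$.

If $\mathcal A_n^+$ occurs infinitely often, then $Q_\infty\ge0$ and $Q_\infty(0)>0$. So $Q_\infty+\tau|x|^N>0$ for all $\tau,N>0$. By (4.1), $\limsup\mathbb P(\mathcal A_n^+)\le\kappa$.

Split $Q^{\rm lo}$ at the index $n^{1-\varepsilon}$. By (5.1), on $|x|\ge1$ the two parts are at most
$$\Theta|x|^{n^{1-\varepsilon}}\qquad\text{and}\qquad\Theta n^{-\beta(1-2\varepsilon)}|x|^{n/2},$$
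where $\Theta$ is bounded in $L^p$. Since $\phi(e^{1/t^+})=n^{\varepsilon\beta+o(1)}$, this gives $\mathbb E\zeta_n^p=O(n^{-c})$.

On $1\le\pm x\le e^{1/t^+}$, the second part tends to $0$ uniformly in probability. By summation by parts, the first tends to $Q_\infty(\pm1)$. Finally, $\omega_nc_nd_ne^{n/t^-}=n^{-\varepsilon\beta+o(1)}\to0$. Hence $\liminf\mathbb P(\mathcal A_n^-)\ge\kappa$. ∎

### 4.5 Proof of Lemma 4.2: $\alpha=-1$ Case

Put $T_n=\log(n/2)$ and $T_n'=\log(n/(\log n)^2)$. Fix $q\in(2,3)$ such that $\xi$ has a finite moment of order greater than $q$. Let $g(t)=(1+t)^\eta$, where $0<\eta<\varepsilon/4$ and $2/(1-2\eta)\le q$.

**Step 1: coupling.** For $j\ge0$, the $j$-th group of indices is $[e^j,e^{j+1})$, with the index $0$ added to the first group. Use Skorokhod embedding for the even and odd coefficients separately, and independently in each group. This couples the partial sums of $(\pm1)^ic_i\xi_i$ in the $j$-th group with the increments of $W^\pm(\log i)$. The maximal error $\Delta_j$ satisfies $\|\Delta_j\|_{L^q}\le Ce^{-2cj}$.

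Let $O_j$ be the oscillation of $(W^+,W^-)$ on $[j,j+1]$. Put $\Xi_j=O_j/g(j)+e^{cj}\Delta_j$ and $\Xi=\max(1,\sup_j\Xi_j)$. Then $\mathbb E[\Xi_j^q;\Xi_j>1]\le C(1+j)^{-10}$. For $u\ge0$, summation by parts in each group gives
$$|Q^{\rm lo}(\pm e^{-u})-W^\pm(t)|\le C_1\Xi\,g(t),\qquad t=\min(T_n,\log^+(1/u)),\tag{4.3}$$
$$|Q^{\rm lo}(\pm e^{u})-Q^{\rm lo}(\pm1)|\le Ce^{nu/2}\sum_{j\le T_n}e^{j-T_n}(O_j+\Delta_j).\tag{4.4}$$

**Step 2: Brownian estimates.** Let $h=\lambda g+\lambda'$, with $\lambda,\lambda'\in\mathbb R$ and $h(0)>0$. Let $\varrho$ be a three-dimensional Bessel process started from $h(0)$. Girsanov's theorem and the $h$-transform of killed Brownian motion give, for any set $\mathcal F$ of paths on $[0,T]$,
$$\mathbb P(W\in\mathcal F,\ W+h>0\text{ on }[0,T])=\mathbb E\Big[\frac{h(0)}{\varrho(T)}\,e^{\int_0^Th'd\varrho-\frac12\int_0^Th'^2};\ \varrho-h\in\mathcal F\Big].\tag{4.5}$$
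After integration by parts, the exponent is bounded by $C+C\sup_t\varrho(t)(1+t)^{-3/4}$. So the exponential converges in every $L^s$ as $T\to\infty$. The variable $\sqrt T/\varrho(T)$ is bounded in $L^2$, converges in law, and is asymptotically independent of every initial piece of $\varrho$. Also $\varrho(t)/t^{1/2-\eta}\to\infty$ almost surely.

Let $\mathcal E(\lambda)=\{W^\pm>-\lambda g\text{ on }[0,T_n']\}$ for $\lambda\ge1$. We obtain three facts.

- (B1) $\mathbb P(\mathcal E(\lambda))\le C\lambda^q/T_n$. This follows from the case $\lambda=1$ by scaling, since $\lambda g(t)\le\sqrt s\,g(t/s)$ for $s=\lambda^{2/(1-2\eta)}$.
- (B2) If $\mathcal G$ depends on finitely many groups, then $T_n\mathbb P(\mathcal G\cap\mathcal E(\lambda))$ converges.
- (B3) Given $\mathcal E(\lambda)$, the probability that $W^\pm(t)\ge t^{1/2-\eta}$ on $[T_0,T_n']$ tends to $1$ as $T_0\to\infty$, uniformly in $n$.

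Condition on the $j$-th group, and resample the Brownian increments on $[j,j+1]$. With probability at least $c$, this moves the paths by at most $(\Xi_j+1)g$. So (B1) gives, for $y\ge1$,
$$\mathbb P(\mathcal E(\lambda\Xi_j),\ \Xi_j>y)\le C\lambda^q\,\mathbb E[\Xi_j^q;\Xi_j>y]/T_n.\tag{4.6}$$
By (4.3), $\mathcal A_n^+\subset\mathcal E(C\Xi)$. Sum (4.6) over $j$. We find that $\mathbb P(\mathcal A_n^+)\le C/T_n$. We also find that $T_n\mathbb P(\mathcal A_n^+,\Xi>y)$ and $T_n\mathbb P(\mathcal E(\lambda),\Xi>y)$ tend to $0$ as $y\to\infty$, uniformly in $n$.

**Step 3: the moment bound.** On $|x|\ge e^{1/t^+}$ we have $\phi\ge T_n^{(1+\varepsilon)/2-o(1)}$ and $\phi\ge T_n^{1/5}|x|^{n/2}$. So (4.4) gives
$$\zeta_n\le T_n^{-\varepsilon/3}(\Theta+\Theta'/\sqrt{T_n}).$$
Here $\Theta$ comes from the Brownian motions and is bounded in every $L^s$. The term $\Theta'$ comes from the $\Delta_j$ and is bounded in $L^2$. By Hölder's inequality, $\mathbb E[\zeta_n^2;\mathcal A_n^+]\le CT_n^{-1-\varepsilon/3}$. This proves the second claim of the lemma. It also shows that the condition $\zeta_n\le1/\omega_n$ in $\mathcal A_n^-$ can be ignored.

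**Step 4: existence of $\kappa$.** Choose large $\lambda$, $y$, $T_0$ and an integer $T$, in this order. Up to errors that are arbitrarily small multiples of $1/T_n$, we may intersect $\mathcal A_n^\pm$ with $\mathcal E(\lambda)$. We may also assume $\Xi\le y$ and the event in (B3).

By (4.3) and (4.4), all the lower bounds required in $\mathcal A_n^\pm$ then hold for $|x|\ge r:=\exp(-e^{-T_0})$, once $n$ is large. Let $N=\lfloor e^T\rfloor$ and $\mathcal G=\{Q_N>0\text{ on }[-r,r]\}$. On $[-r,r]$,
$$|Q^{\rm lo}-Q_N|\le Cy\,g(T)|x|^N\le N^{-2}|x|^{N/2}.$$
So both $\mathcal A_n^\pm$ coincide with $\mathcal G$, unless $Q_N+2N^{-2}|x|^{N/2}$ is positive on $[-r,r]$ while $Q_N-2N^{-2}|x|^{N/2}$ is not.

This exceptional event depends on the first $T$ groups, and it has probability $O(N^{-\gamma})$ by (4.1). Applying (B1) after time $T$ bounds its contribution by $C(\lambda,y)T^CN^{-\gamma}/T_n$.

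Thus $T_n\mathbb P(\mathcal A_n^\pm)$ are both arbitrarily close to $T_n\mathbb P(\mathcal G\cap\mathcal E(\lambda))$, which converges by (B2). So they have a common limit $\kappa$. It does not depend on $\varepsilon$, because $\mathcal A_n^+$ does not.

**Step 5: $\kappa>0$.** Fix a large $T$. After moving one group boundary by at most one, the last index $N$ of the first $T$ groups is odd. By Lemma 5.1(b), $Q_N\ge c+c\sqrt N|x|^N$ on $[-1,1]$ with positive probability.

Independently, require $W^\pm(t)-W^\pm(T)\ge C_1g(t)-T$ on $[T,T_n']$. By (4.5) with $h=2C_1-C_1g$, this has probability at least $c/T_n$, with $c$ independent of $T$. Require also $\Xi_j\le1$ for all $j\ge T$. As in (4.6), this removes at most $CT^3\sum_{j\ge T}j^{-10}/T_n\le c/(2T_n)$.

The estimate (4.3), applied to the groups $j\ge T$, now gives $Q^{\rm lo}-Q_N\ge-CT|x|^N$ on the range in $\mathcal A_n^+$. Since $\sqrt N\gg T$, the event $\mathcal A_n^+$ occurs. ∎

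## 5. Supporting Lemmas

The first lemma holds for every real $\alpha$. Prescribing a pattern of coefficients near the ends goes back to [DPSZ].

**Lemma 5.1.** *(a) If (N⁺) fails, then $p_n^+\le Ce^{-cn}$.*

*(b) There is $i_0$, depending only on the law of $\xi$ and the rate at which $c_{i+1}/c_i\to1$, with the following property. Suppose that $\mathbb P(Q_m>0\text{ on }[-1,1])>0$ for one odd $m\ge i_0$. Then there is $r>1$ such that, for every large odd $N$, with positive probability*
$$\max_{i\le N}|\xi_i|\le C,\qquad Q_N>0\text{ on }[-r,r],\qquad Q_N\ge c+cNc_N|x|^N\text{ on }[-1,1].$$

*Proof.* Strict inequalities on compact sets survive small changes of the coefficients. So it suffices to exhibit suitable values in the support of $\xi$. Fix $M>0>M'$ in that support.

(a) Choose $c$ so that $c_i\ge c_{n+1}/2$ for $(1-c)n\le i\le n$ and large $n$. Suppose that $Q_n>0$, and that $\xi_i\le0$ for two even $i$ in this range. Change both values to $M$ and put $\xi_{n+1}=M$. The resulting $Q_{n+1}$ is positive on $[-1,1]$, which is impossible for large $n$. So $Q_n>0$ forces all but one of these even coefficients to be positive. This has exponentially small probability.

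(b) For even $P$ with $(P-2)M\ge|M'|$, the polynomial
$$w_P(x)=M(1+x+\dots+x^{P-2})+M'x^{P-1}$$
is positive on $[-1,1]$. Fix two consecutive such even lengths, and values of $\xi_0,\dots,\xi_m$ that make $Q_m$ positive on $[-1,1]$. These three polynomials are positive on $[-r,r]$ for some $r>1$.

If the coefficients of $w_P$ are placed starting from an even index $i\ge i_0$, they contribute at least $c\,c_i|x|^i$ on $[-r,r]$. Fill $(m,N]$ with such patterns. ∎

**Lemma 5.2.** *Let $\alpha>-1$ and assume (N⁺). Take $s_0=n-s_K=N+\frac12$ for a large fixed odd $N$, and choose $\sigma_k$ so that $v_k=c_{\lfloor t_k\rfloor}d_{m_k}$. For large $n$, $Q_n$ is a chain with closed ends. At block $k$, (A1) holds with a $\delta$ that tends to $0$ as $m_k\to\infty$. The axioms also hold for Gaussian and Brownian blocks, for the free Brownian caps, and after the flattening of Proposition 3.4.*

*Proof.* **(A2).** For $1\le q<2$, slow variation of $\ell$ gives $m\mathbb E[|\xi|^q;|\xi|>d_m]=o(d_m^q)$ [F, §XVII.5]. Split $\xi$ at level $d_m$ and center both parts. The inequalities of Doob and of von Bahr–Esseen then give
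$$\Big\|\max_{j\le m}\Big|\sum_{i\le j}w_i\xi_i\Big|\Big\|_{L^q}\le C_q\,d_m\max_i|w_i|.\tag{5.1}$$
By summation by parts, a block of $Q_n$ is at most $2\sup_{s\in I_k}|x|^s$ times the largest absolute sum of $(\pm1)^ic_i\xi_i$ over a subinterval. This gives (A2). The Brownian case is the same, and the Brownian caps have bounded moments because $\alpha>-1$.

**(A1).** Apply the invariance principle to the even and odd coefficients of a block. Their sum and difference converge to independent Brownian motions. By (5.1) and the uniform convergence theorem for regularly varying functions, $c_i$ may be replaced by $c_{\lfloor t_k\rfloor}(i/t_k)^{\alpha/2}$. Strassen's coupling theorem and summation by parts give the coupling. Regular variation gives $\sigma_{k+1}/\sigma_k\to1$.

**(A3).** For Brownian blocks use a Cameron–Martin shift. For a polynomial block, write $m=m_k$, and take $y$ large and $0<\tau\le1$. Let $\xi_i'$ be independent copies of the $\xi_i$. Let $\beta_i$ be $(\xi_i'-\xi_i)/y$ clipped to $[-1,1]$. For each even $i\in I_k$, exchange $\xi_i$ and $\xi_i'$ with probability $\tau\beta_i^+$. This can only increase $\xi_i$. Put
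$$\Sigma^2=m\mathbb E\beta_i^2\asymp m\ell(y)/y^2.$$

The new law of the pairs has density $\prod(1-\tau\beta_i)$. Its $L^q$ norm is at most $\exp(C_q\tau^2\Sigma^2)$. Its total variation distance from the old law is $O(\tau\Sigma)$.

In each half of the block, the total increase of the $\xi_i$ is at least $y$ times a sum of independent $[0,1]$-valued variables with total mean at least $c\tau\Sigma^2$. Use the lower half for $|x|\le1$ and the upper half for $|x|\ge1$. By Chernoff's bound, outside an event of probability $2e^{-c\tau\Sigma^2}$, the block increases by at least $c(y\tau\Sigma^2/d_m)\phi_k$.

For (i), take $y=\varepsilon_md_m$ and $\tau=C\Lambda\varepsilon_m$. Here $\varepsilon_m\to0$ so slowly that $\Sigma\asymp1/\varepsilon_m$.

For (ii), we may assume that $\eta+1/m$ is small. Take $y=\max(C,\eta d_m)$ and $\tau=\Sigma^{-3/2}$. Potter's bound gives $\Sigma^2\ge cd_m/y$. So the increase is at least $\eta\phi_k$. The failure probability and the total variation distance are both $O(\Sigma^{-1/2})=O((\eta+1/m)^\gamma)$. A maximal coupling then produces the required copy of $X_k$.

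**(A4).** Use Lemma 5.1(b). Since $d_N=o(N)$, we have $Q_N>\Gamma\phi_0$ on $[-1,1]$ for large $N$. On $|x|\ge r$ we have $|Q_N|\le N^C|x|^N\le\phi_1$, because $t_1\ge1.05N$.

For the right cap, reverse the order of the coefficients and use the same lemma with constant weights, for which $w_P$ verifies the hypothesis. This is legitimate because $n$ is even and $c_{n-i}/c_n\to1$ for $i\le N$. ∎
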